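\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hh}{H^{\frac12}}
\newcommand{\Hd}{\dot H^{\frac12}}

\begin{document}

\title[Semi-relativistic SPS ground states: a direct proof]
{A direct proof of the existence of ground states for the
semi-relativistic Schr\"odinger-Poisson-Slater energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellazzini, Ozawa and Visciglia showed that, for small mass, all minimizing
sequences for the semi-relativistic Schr\"odinger-Poisson-Slater energy are
relatively compact in $\Hh(\R^3)$ up to translations. We give a short proof
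which works at one fixed mass. Comparing a function $u$ with the two functions
$\sqrt{1\pm f}\,u$ gives an inequality of Poincar\'e type. This inequality
bounds the mass of an almost minimizer outside a large cube, and the Rellich
theorem concludes the proof. Concentration-compactness, subadditivity,
translation lemmas and Br\'ezis-Lieb splittings are not needed.
\end{abstract}

\maketitle

This note gives an elementary proof of the main theorem of \cite{BOV}, which
concerns the problem
\begin{equation}\label{minim}
I(\rho)=\inf_{u\in S(\rho)}\E(u),\qquad
S(\rho)=\big\{u\in\Hh(\R^3):\ \|u\|_2^2=\rho\big\}.
\end{equation}
Here $\alpha,\beta>0$ are fixed, functions are complex valued, and
$$\E(u)=\frac12\|u\|_{\Hh}^2+\alpha D(|u|^2)-\beta P(u),$$
$$D(h)=\iint_{\R^3\times\R^3}\frac{h(x)h(y)}{|x-y|}\,dxdy,\qquad
P(u)=\int_{\R^3}|u|^{\frac83}dx.$$
The three terms of $\E$ are the kinetic, Coulomb and exchange energies. With
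$\hat u(\xi)=\int e^{-2\pi i x\cdot\xi}u(x)dx$, the Sobolev norms are
$$\|u\|_{\Hh}^2=\int\sqrt{1+|\xi|^2}\,|\hat u|^2d\xi,\qquad
\|u\|_{\Hd}^2=\int|\xi|\,|\hat u|^2d\xi .$$

The difficulty in \eqref{minim} is that mass may escape to infinity, and the
repulsive Coulomb term prevents a reduction to radial functions by
rearrangement. The proof in \cite{BOV} follows the concentration-compactness
scheme of Lions \cite{L} and has three parts:
\begin{itemize}
\item a nonzero weak limit is found by means of the $pqr$ lemma \cite{FLL} and
of the fractional version of Lieb's translation lemma \cite{BFV};
\item the energy is split between this limit and a remainder, by the
Br\'ezis-Lieb lemma \cite{BL} and its nonlocal analogue \cite{BFV};
\item the remainder is excluded by the monotonicity of $I(\rho)/\rho$. This in
turn requires the continuity of $I$, the limit of $I(\rho)/\rho$ at $0$, and a
preliminary construction of ground states at special masses.
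\end{itemize}
We know of no other proof in the semi-relativistic case. The small mass results
for the non relativistic models in \cite{SS}, \cite{BS}, \cite{CDSS},
\cite{NV} also rest on comparing different masses, through strict
subadditivity.

Our argument has none of these three parts. It starts from the observation
that, at small mass, the concavity of $-\beta P$ as a function of the density
$|u|^2$ dominates the convexity of $\alpha D$. Hence replacing the density by
$(1+f)|u|^2$ and by $(1-f)|u|^2$ lowers the potential energy on average, while
the kinetic cost is small if $f$ varies slowly. An almost minimizer cannot be
improved by much. Taking for $f$ a slowly varying step, we find that it has
little mass far from its center.

To state the result, let $A$ and $B$ be constants in the Sobolev and
Hardy-Littlewood-Sobolev inequalities (\cite[Theorems 8.4 and 4.3]{LLo}):
\begin{equation}\label{classical}
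\|u\|_3^2\le A\|u\|_{\Hd}^2,\qquad
\iint\frac{|h(x)||k(y)|}{|x-y|}\,dxdy\le B\|h\|_{\frac65}\|k\|_{\frac65},
\end{equation}
and put
$$\bar\rho=\min\Big\{\Big(\frac1{2A\beta}\Big)^{3},\
\Big(\frac{2\beta}{9B\alpha}\Big)^{\frac32}\Big\}.$$

\begin{thm}[Bellazzini-Ozawa-Visciglia]\label{main}
Let $\alpha,\beta>0$ and $0<\rho<\bar\rho$. Then $I(\rho)\ge0$. If
$u_n\in S(\rho)$ and $\E(u_n)\to I(\rho)$, then there are $\tau_n\in\R^3$ such
that a subsequence of $u_n(\cdot+\tau_n)$ converges strongly in $\Hh(\R^3)$.
Its limit is a minimizer for \eqref{minim}.
\end{thm}

This is the full statement of \cite{BOV}, where the value of $\bar\rho$ is left
unspecified. Besides \eqref{classical}, the only result quoted in the proof is
the Rellich theorem: weak convergence in $\Hh(\R^3)$ implies strong convergence
in $L^2$ on bounded sets (\cite[Theorem 8.6]{LLo}).

Several ingredients are borrowed. The coercivity bound \eqref{exch} and the
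case $f=1$ of \eqref{coul} are used in \cite{BOV}. The dilation argument in
Proposition \ref{level} is standard, see \cite{CDSS}, \cite{NV}. The identity
used for the kinetic energy is the relativistic localization formula of Lieb
and Yau \cite{LY}. The idea of using second order information on minimizing
sequences in place of strict subadditivity appears in the work of Lopes, see
\cite{Lo}, and the principle that a Poincar\'e inequality forces concentration
goes back to Gromov and Milman \cite{GM}. What we have not found in the
literature is the inequality of Proposition \ref{poinc} and the resulting tail
bound of Proposition \ref{tail}.

The paper \cite{BOV} also determines when the energy is bounded below at every
mass. That result plays no role in Theorem \ref{main}, but it too has a short
proof, which we add for completeness.

\begin{thm}[Bellazzini-Ozawa-Visciglia]\label{second}
The best constant $S_0$ in
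\begin{equation}\label{lower}
\|\varphi\|_{\frac83}\le S_0\|\varphi\|_{\Hd}^{\frac12}\,
D(|\varphi|^2)^{\frac18},\qquad \varphi\in C_0^\infty(\R^3),
\end{equation}
is finite. One has $I(\rho)=-\infty$ for some $\rho>0$ if and only if
$(27\alpha/\beta^3)^{\frac18}<\sqrt2\,S_0$.
\end{thm}

\section{Proof of Theorem \ref{main}}

Throughout this section $0<\rho<\bar\rho$ is fixed, so that
$$\frac12-A\beta\rho^{\frac13}>0\qquad\hbox{and}\qquad
\gamma:=\frac29\beta-B\alpha\rho^{\frac23}>0.$$
Let $u\in S(\rho)$ and let $f$ be real and bounded. By \eqref{classical} and
the H\"older inequality,
\begin{equation}\label{exch}
P(u)\le\|u\|_2^{\frac23}\|u\|_3^2\le A\rho^{\frac13}\|u\|_{\Hd}^2
\end{equation}
and, since $\frac56=\frac13+\frac12$,
\begin{equation}\label{coul}
D(f|u|^2)\le B\big\||u|^{\frac23}\big\|_3^2\,\big\|f|u|^{\frac43}\big\|_2^2
=B\rho^{\frac23}\int f^2|u|^{\frac83}dx .
\end{equation}
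We also need a classical expression for the kinetic energy
(cf.\ \cite[Theorem 7.12]{LLo}), whose proof we recall.

\begin{lem}\label{kernel}
There is a function $\kappa\ge0$ with $\int|z|^2\kappa(z)dz\le1$ such that for
all $u\in L^2(\R^3)$
$$\|u\|_{\Hh}^2=\|u\|_2^2+\iint|u(x)-u(y)|^2\kappa(x-y)\,dxdy,$$
the value $+\infty$ being allowed.
\end{lem}

\begin{proof}
Let $d\mu=(4\sqrt\pi)^{-1}e^{-t}t^{-\frac32}dt$ on $(0,\infty)$. The formula
$\int_0^\infty(1-e^{-t\lambda})t^{-\frac32}dt=2\sqrt{\pi\lambda}$, used for
$\lambda=1+|\xi|^2$ and for $\lambda=1$, gives
$$\sqrt{1+|\xi|^2}=1+2\int_0^\infty(1-e^{-t|\xi|^2})\,d\mu(t).$$
The Gaussian $G_t(z)=(\pi/t)^{\frac32}e^{-\pi^2|z|^2/t}$ has Fourier transform
$e^{-t|\xi|^2}$, so by the Plancherel identity
$$2\int(1-e^{-t|\xi|^2})|\hat u|^2d\xi=\iint|u(x)-u(y)|^2G_t(x-y)\,dxdy.$$
Take $\kappa=\int G_t\,d\mu(t)$. Then
$\int|z|^2\kappa\,dz=\int\frac{3t}{2\pi^2}\,d\mu(t)=\frac3{8\pi^2}$.
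\end{proof}

The theorem will follow from three propositions.

\begin{prop}\label{level}
We have $0\le I(\rho)<\frac\rho2$. Every minimizing sequence $u_n$ is bounded
in $\Hh$ and satisfies $\liminf_n P(u_n)>0$.
\end{prop}

\begin{proof}
By \eqref{exch}, $\E(u)\ge(\frac12-A\beta\rho^{\frac13})\|u\|_{\Hh}^2$ on
$S(\rho)$. Hence $I(\rho)\ge0$ and $u_n$ is bounded.

Fix $\varphi\in C_0^\infty\cap S(\rho)$ and let
$\varphi_\theta(x)=\theta^{\frac32}\varphi(\theta x)$. This dilation preserves
the mass and multiplies the Coulomb and exchange energies by $\theta$. Using
$\sqrt{1+s}\le1+\frac s2$ and \eqref{coul} with $f=1$, we get for small
$\theta>0$
$$\E(\varphi_\theta)\le\frac\rho2
+\frac{\theta^2}4\int|\xi|^2|\hat\varphi|^2d\xi
-\theta\,(\beta-B\alpha\rho^{\frac23})P(\varphi)<\frac\rho2 .$$
Finally, $\|u_n\|_{\Hh}^2\ge\rho$ and $D(|u_n|^2)\ge0$, so
$\beta P(u_n)\ge\frac\rho2-\E(u_n)\to\frac\rho2-I(\rho)>0$.
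\end{proof}

The next inequality is the key point.

\begin{prop}\label{poinc}
Let $u\in S(\rho)$, and let $f:\R^3\to[-\frac12,\frac12]$ be an $L$-Lipschitz
function with $\int f|u|^2dx=0$. Then
$$\gamma\int f^2|u|^{\frac83}dx\le\E(u)-I(\rho)+\rho L^2 .$$
\end{prop}

\begin{proof}
Put $a_\pm=\sqrt{1\pm f}$ and $u_\pm=a_\pm u$, so that $\|u_\pm\|_2^2=\rho$.
We average each term of the energy over the two signs.

\smallskip\noindent{\em First step: kinetic energy.}
Since $a_+^2+a_-^2=2$, expanding the squares gives
$$\sum_\pm|u_\pm(x)-u_\pm(y)|^2=2|u(x)-u(y)|^2
+\mathrm{Re}\big(u(x)\overline{u(y)}\big)\sum_\pm\big(a_\pm(x)-a_\pm(y)\big)^2.$$
Since $|f|\le\frac12$, the functions $a_\pm$ are $\frac L{\sqrt2}$-Lipschitz,
so the last term is at most $L^2|x-y|^2|u(x)||u(y)|$. We integrate against
$\kappa(x-y)$ and use $\int|u(y+z)||u(y)|dy\le\rho$. Lemma \ref{kernel} yields
$$\frac12\sum_\pm\|u_\pm\|_{\Hh}^2\le\|u\|_{\Hh}^2+\frac12\rho L^2 .$$
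In particular $u_\pm\in S(\rho)$.

\smallskip\noindent{\em Second step: Coulomb energy.}
Since $D$ is a quadratic form, \eqref{coul} gives
$$\frac12\sum_\pm D(|u_\pm|^2)=D(|u|^2)+D(f|u|^2)
\le D(|u|^2)+B\rho^{\frac23}\int f^2|u|^{\frac83}dx .$$

\smallskip\noindent{\em Third step: exchange energy.}
On $(-1,1)$ the function $\psi(t)=\frac12\sum_\pm(1\pm t)^{\frac43}$ satisfies
$\psi(0)=1$, $\psi'(0)=0$ and
$\psi''(t)=\frac29\sum_\pm(1\pm t)^{-\frac23}\ge\frac49$, by the convexity of
$s^{-\frac23}$. Hence $\psi(t)\ge1+\frac29t^2$ and
$$\frac12\sum_\pm P(u_\pm)=\int\psi(f)|u|^{\frac83}dx
\ge P(u)+\frac29\int f^2|u|^{\frac83}dx .$$

\smallskip
The three steps together give
\[
I(\rho)\le\frac{\E(u_+)+\E(u_-)}2
\le\E(u)+\rho L^2-\gamma\int f^2|u|^{\frac83}dx .\qedhere
\]
\end{proof}

We say that $u\in S(\rho)$ is {\em centered} if each of the three coordinate
planes divides the measure $|u|^{\frac83}dx$ into two equal parts. Every
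$u\in S(\rho)$ has a centered translate, by the intermediate value theorem
applied in each coordinate. We write $Q_R=[-R,R]^3$.

\begin{prop}\label{tail}
If $u\in S(\rho)$ is centered, then for every $R>0$
$$\int_{\R^3\setminus Q_R}|u|^2dx\le
6\rho\left(\frac{8\big(\E(u)-I(\rho)\big)+2\rho R^{-2}}{\gamma P(u)}
\right)^{\frac12}.$$
\end{prop}

\begin{proof}
Let $e$ be one of the six coordinate vectors $\pm e_1,\pm e_2,\pm e_3$, and put
$$g(x)=\min\Big\{1,\max\Big\{0,\frac{x\cdot e}R\Big\}\Big\},\qquad
m=\frac1\rho\int g|u|^2dx\in[0,1].$$
Proposition \ref{poinc} applies to $f=\frac12(g-m)$ with $L=\frac1{2R}$. On the
half-space $\{x\cdot e\le0\}$, which carries one half of $P(u)$, we have
$f=-\frac m2$. Therefore
$$\gamma\,\frac{m^2}4\,\frac{P(u)}2\le\E(u)-I(\rho)+\frac\rho{4R^2}.$$
On the half-space $\{x\cdot e>R\}$ we have $g=1$, so the mass of $u$ there is
at most $\rho m$. The six half-spaces of this form cover $\R^3\setminus Q_R$.
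\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already seen that $I(\rho)\ge0$. Choose $\tau_n$ so that
$v_n=u_n(\cdot+\tau_n)$ is centered. By Proposition \ref{level} we may pass to
a subsequence with $v_n\rightharpoonup v$ in $\Hh$, and $P(v_n)$ stays away
from $0$. By the Rellich theorem and Proposition \ref{tail}, there is a
constant $C$ such that
$$\int_{Q_R}|v|^2dx=\lim_{n\to\infty}\int_{Q_R}|v_n|^2dx\ge\rho-\frac CR
\qquad\hbox{for all }R>0.$$
Thus $\|v\|_2^2=\rho$ and $v_n\to v$ in $L^2$.

Since $v_n$ is bounded in $L^3$, it also converges in $L^{\frac83}$ and in
$L^{\frac{12}5}$. Hence $P(v_n)\to P(v)$ and, by \eqref{classical},
$D(|v_n|^2)\to D(|v|^2)$. Using the weak convergence and $v\in S(\rho)$, we get
\begin{align*}
\frac12\|v_n-v\|_{\Hh}^2&=\frac12\|v_n\|_{\Hh}^2-\frac12\|v\|_{\Hh}^2+o(1)\\
&=I(\rho)-\E(v)+o(1)\le o(1).
\end{align*}
So $v_n\to v$ in $\Hh$ and $\E(v)=I(\rho)$.
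\end{proof}

\begin{remark}
It is noted in \cite{BOV} that the theorem remains true, for small $\rho$, when
$P(u)=\|u\|_p^p$ with $2<p<\frac83$. Our proof covers this case as well. From
$P(u)\le\rho^{\frac p2-1}\|u\|_{4/(4-p)}^2$ we get
$\E(u)\ge\frac14\|u\|_{\Hh}^2$ for small $\rho$. We still have
$I(\rho)<\frac\rho2$, since
$P(\varphi_\theta)=\theta^{\frac32(p-2)}P(\varphi)$ and $\frac32(p-2)<1$.
Hence minimizing sequences eventually satisfy $\|u\|_{\Hh}^2\le2\rho$. For such
$u$, and $q=6-\frac32p\in(2,3)$, the substitute for \eqref{coul} is
$$D(f|u|^2)\le B\|u\|_q^{4-p}\int f^2|u|^pdx
\le C\rho^{2-\frac p2}\int f^2|u|^pdx .$$
The rest of the proof applies with
$\gamma=\frac18p(p-2)\beta-C\alpha\rho^{2-\frac p2}$, which is positive for
small $\rho$.
\end{remark}

\section{Proof of Theorem \ref{second}}

In \cite{BOV}, and in greater generality in \cite{BGMMV}, the bound
\eqref{lower} is derived from a fractional Gagliardo-Nirenberg inequality and
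the fractional chain rule. We use instead a pointwise estimate in the style of
Hedberg \cite{H}. Estimates of a similar kind are used in \cite{MMV} for the
corresponding inequalities with a full derivative.

\begin{prop}
The constant $S_0$ is finite.
\end{prop}

\begin{proof}
For $\varphi\in C_0^\infty(\R^3)$ put
$$a(x)=\int\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^4}\,dy,\qquad
b(x)=\int\frac{|\varphi(y)|^2}{|x-y|^2}\,dy .$$
By scaling and rotation invariance there are finite constants $c_1,c_2$ with
$$\int\frac{|e^{2\pi iz\cdot\xi}-1|^2}{|z|^4}\,dz=c_1|\xi|,\qquad
\int\frac{dx}{|x-y|^2|x-z|^2}=\frac{c_2}{|y-z|}.$$
Hence $\int a\,dx=c_1\|\varphi\|_{\Hd}^2$ and $\int b^2dx=c_2D(|\varphi|^2)$.
Averaging the inequality
$|\varphi(x)|^2\le2|\varphi(x)-\varphi(y)|^2+2|\varphi(y)|^2$ over the ball
$|y-x|<r$ gives
$$|\varphi(x)|^2\le\frac3{2\pi}\Big(r\,a(x)+\frac{b(x)}r\Big).$$
Taking the infimum over $r>0$ we find $|\varphi|^2\le\sqrt{ab}$. By the
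H\"older inequality,
\[
P(\varphi)\le\int a^{\frac23}b^{\frac23}dx
\le\big(c_1\|\varphi\|_{\Hd}^2\big)^{\frac23}
\big(c_2D(|\varphi|^2)\big)^{\frac13}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\tilde\E$ be the functional obtained from $\E$ by using the norm of $\Hd$
in place of that of $\Hh$. On $S(\rho)$ we have
$\tilde\E\le\E\le\tilde\E+\frac\rho2$ and
$\tilde\E(\varphi_\theta)=\theta\tilde\E(\varphi)$. So $I(\rho)=-\infty$ for
some $\rho$ if and only if $\tilde\E$ takes a negative value on $\Hh$. For
$\varphi\ne0$, the arithmetic-geometric mean inequality and its equality case
give
$$\min_{t>0}\,t^{-\frac83}\tilde\E(t\varphi)
=3\Big(\frac\alpha{16}\|\varphi\|_{\Hd}^4D(|\varphi|^2)\Big)^{\frac13}
-\beta P(\varphi).$$
By density, $S_0^8$ is the supremum of
$P(\varphi)^3/\big(\|\varphi\|_{\Hd}^4D(|\varphi|^2)\big)$ over
$\Hh\setminus\{0\}$. Hence $\tilde\E$ takes a negative value if and only if
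$27\alpha<16\beta^3S_0^8$, which is the stated condition.
\end{proof}

\begin{remark}
The remaining theorem of \cite{BOV} says that $\tilde\E$ has no ground state of
small mass. Their argument takes two lines in our notation. For
$\rho<(2A\beta)^{-3}$, \eqref{exch} gives $\tilde\E>0$ on $S(\rho)$, while
$\tilde\E(\varphi_\theta)\to0$ as $\theta\to0$. So the infimum is $0$ and is not
attained.
\end{remark}

\end{document}
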